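# Cosmological Weight-Shifting Matrices at Loop Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend weight-shifting matrices from tree-level de Sitter diagrams to diagrams whose loop momenta have been integrated. For every scalar Feynman diagram, at any loop order, we prove that there is a finite set of master integrals on which raising or lowering the scaling dimension of any one line acts as a matrix of rational functions. For trees whose edges are banana loops, with any number of lines of arbitrary masses, we give these matrices in closed form. The formulae require only diagonal matrices to be inverted, and they also yield first-order differential equations for the integrated diagrams. As an application, we reduce all such diagrams with half-integer weights to conformally coupled seeds.

## 1 Introduction

A particle that couples to the inflaton only in pairs first enters cosmological correlators through a loop. Such diagrams combine nested time integrals of Hankel functions with integrals over loop momenta. It is therefore useful to have exact relations between diagrams with different masses.

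Weight-shifting operators provide such relations through differentiation [1–5]. Recently, de Korte, Goodhew, Salehi Vaziri and Weiss [6] made them algebraic. Using the master integrals $\vec I$ of the kinematic flow [7, 8], they constructed matrices satisfying

$$
\vec I_{\nu+1}=M\cdot\vec I_\nu\,, \tag{1.1}
$$

where $\nu=\Delta-d/2$ is the weight of a single line. Their construction covers tree diagrams and loop integrands. Since $M$ depends on the energies of the internal lines, it cannot be taken outside a loop integral, and they left the integrated case open. Their general formula also contains the inverse of a large matrix, for which they found a closed rule for contact diagrams.

Several results address parts of the loop problem. Difference equations for Mellin amplitudes are known up to the one-loop bubble [9]. Bassett, Cacciatori and Moschella [10, 11] derived recurrences in the masses that act line by line. These are algebraic for vacuum graphs, including bananas of any loop order. With external points their coefficients become differential operators, and they have been worked out for the bubble and the bubble chain. At fixed mass, differential systems are known for the one-loop bubble [12, 13] and for banana loops of conformally coupled fields [14, 15].

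In this paper, we establish (1.1) after loop integration, with the full dependence on the external kinematics. There are two results.

- **Closed formulae for banana trees.** Replace each edge of a tree by any number of parallel lines. For arbitrary internal and external masses, we give the master integrals and the matrices that raise or lower any one weight, in (3.11)–(3.14). Ordinary trees are included, so this also supplies the inversion rule asked for in [6].
- **Existence for every diagram.** For any topology and loop order, all integer shifts of the weights close on finitely many master integrals, and each shift acts as an invertible rational matrix. In this generality we do not obtain a closed formula.

We borrow several ideas. Position-space identities for propagators underlie [10, 16], and the doubling of components in Section 2.2 is that of the middle convolution of Fuchsian systems [17]. At tree level, our shift of the vertex parameters is a matrix form of the vertex-by-vertex reduction of [18, 19]. The existence proof adapts the flat-space finiteness argument of [20, 21] to a parametric representation of the kind used in [22].

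**Outline** In Section 2, we fix conventions and construct master integrals for an integrated banana loop. In Section 3, we derive the weight-shifting matrices for the two-site banana and for banana trees, and then treat general diagrams. In Section 4, we check the formulae and apply them to massless fields. Appendix A deals with convergence and contact terms.

## 2 Massive Loops

### 2.1 Feynman Diagrams in Position Space

We consider wavefunction coefficients of scalars with polynomial interactions in $(d+1)$-dimensional de Sitter space. We rotate conformal time to $z=-i\eta>0$, set $H=1$, and drop couplings, constant phases and the normalisation of external lines. Throughout,

$$
\mu=\frac{d-1}{2}\,,\qquad \xi=\nu-\frac12\,. \tag{2.1}
$$

An external line of energy $k$ contributes

$$
g_\nu(kz)=\sqrt{\frac{2kz}{\pi}}\,K_\nu(kz)=\sqrt{\frac{kz}{2\pi}}\int_0^\infty\frac{d\omega}{\omega}\,\omega^\nu e^{-kz(\omega+1/\omega)/2}\,. \tag{2.2}
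$$

Since $g_{1/2}=e^{-kz}$, the conformally coupled lines at vertex $i$ combine into $e^{-X_iz_i}$.

An internal line contributes the full bulk-to-bulk propagator, including its disconnected part. In momentum space this is $(z_1z_2)^{d/2}I_\nu(Yz_<)K_\nu(Yz_>)$. In position space it is

$$
G_\nu(Z)=\frac{2^{-\nu-d/2-1}}{\pi^{\mu+1}\Gamma(\xi+1)}\int_{-1}^1dc\int_0^\infty\frac{d\tau}{\tau}\,\tau^{\nu+d/2}(1-c^2)^\xi e^{-\tau(Z-c)}\,,\qquad Z=\frac{z_1^2+z_2^2+\mathbf x^2}{2z_1z_2}\,, \tag{2.3}
$$

where $\mathbf x$ is the spatial separation. It obeys the Legendre contiguous relations (see, for example, [10, eq. (3)])

$$
(Z^2-1)G_\nu'+\left(\tfrac d2\pm\nu\right)ZG_\nu=\left(1-\tfrac d2\pm\nu\right)G_{\nu\pm1}\,. \tag{2.4}
$$

We call the set of all lines joining two given vertices a *bundle*. A line joining a vertex to itself is a constant factor and is omitted. A connected diagram is then

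$$
\psi_{\boldsymbol\alpha,\boldsymbol\nu}=\int\prod_i\frac{dz_i\,e^{-X_iz_i}}{z_i^{1+\alpha_i}}\prod_\ell g_{\nu_\ell}(k_\ell z_\ell)\int\prod_{i\neq1}d^dx_i\,e^{i\mathbf p_i\cdot\mathbf x_i}\prod_{(ij)}(z_iz_j)^{-\mu}\prod_{a\in(ij)}G_{\nu_a}(Z_{ij})\,. \tag{2.5}
$$

Here $(ij)$ runs over bundles, $z_\ell$ is the time at which the external line $\ell$ is attached, $\mathbf p_i$ is the external momentum entering vertex $i$, and $\mathbf x_1=0$. Physically $\alpha_i=d-\mu m_i$, where $m_i$ counts the external lines and bundles at the vertex. As in [6], we keep the $\alpha_i$ generic.

Equation (2.5) includes all loop integrations. We derive our identities for $0<\mathrm{Re}\,d<1$, with $\mathrm{Re}\,\alpha_i$ sufficiently negative and the internal $\mathrm{Re}\,\nu_a$ sufficiently positive. There the integrals converge (Appendix A). Dimensional regularisation defines them elsewhere by analytic continuation, which preserves linear relations with rational coefficients.

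A *banana tree* is a diagram whose bundles form a tree. Its spatial integrals factorise into one Fourier transform per bundle,

$$
\langle\phi\rangle\equiv(z_1z_2)^{-\mu}\int d^dx\,e^{i\mathbf Y\cdot\mathbf x}\phi(Z)=\frac{2\pi^{d/2}(z_1z_2)^{-\mu}}{\Gamma(d/2)}\int_0^\infty dx\,x^{d-1}\,{}_0F_1\!\left(\tfrac d2;-\tfrac{Y^2x^2}{4}\right)\phi(Z)\,. \tag{2.6}
$$

The total momentum $\mathbf Y\neq0$ through the bundle is fixed by the external momenta.

### 2.2 Master Integrals

Consider a bundle of $n$ lines, which has $n-1$ loops. We collect its propagators in the vector

$$
F(Z)=\bigotimes_{a=1}^n\begin{bmatrix}G_{\nu_a}\\G_{\nu_a-1}\end{bmatrix}. \tag{2.7}
$$

By (2.4), it satisfies $(Z^2-1)F'=(ZR+\tilde R)F$, with

$$
R=\sum_a\begin{bmatrix}\xi_a-\mu&0\\0&-\xi_a-\mu\end{bmatrix}_a,\qquad \tilde R=\sum_a\begin{bmatrix}0&-\xi_a-\mu\\\xi_a-\mu&0\end{bmatrix}_a. \tag{2.8}
$$

The subscript indicates the Kronecker factor on which a matrix acts. Identity matrices on the other factors are always implicit. Note that $R$ is diagonal.

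Next, we double the number of components by defining

$$
\Phi=\frac{1}{Z^2-1}\begin{bmatrix}ZF\\F\end{bmatrix},\quad \sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad \mathsf K=\begin{bmatrix}\mu+R&\tilde R\\0&\mu\end{bmatrix},\quad \mathsf L=\sigma\mathsf K+\mathsf K\sigma\,. \tag{2.9}
$$

The matrix $\mathsf L=\sigma(2\mu+R)+\tilde R$ commutes with $\sigma$, and

$$
(Z-\sigma)\Phi=\begin{bmatrix}F\\0\end{bmatrix},\qquad(\mathsf K-\mu)\Phi=\begin{bmatrix}F'\\0\end{bmatrix}. \tag{2.10}
$$

Let $u=\langle\Phi\rangle/(z_1z_2)$ and $\mathsf t=\sigma z_1-z_2$. To the bundle we assign the following vector with $6\cdot2^n$ entries:

$$
\vec{\mathcal G}(z_1,z_2)=\begin{bmatrix}v\\w\\s\end{bmatrix}=\begin{bmatrix}-\partial_Yu\\\mathsf t\,u\\z_1\mathsf L\,u\end{bmatrix}\qquad(z_1\neq z_2)\,. \tag{2.11}
$$

The integrated banana loop is the first entry of

$$
\begin{bmatrix}\langle F\rangle\\0\end{bmatrix}=-\frac1Y(\mathsf K-\mu)\,v\,. \tag{2.12}
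$$

With $\theta_i=z_i\partial_{z_i}$, the vector $\vec{\mathcal G}$ obeys

$$
\theta_1v=-\mathsf Kv-Yz_1\sigma w\,,\qquad\theta_1w=-\mathsf Kw-Yz_1\sigma v+s\,,\qquad\mathsf t\,s=z_1\mathsf Lw\,, \tag{2.13}
$$

$$
(\theta_1+\theta_2)\vec{\mathcal G}=Y\partial_Y\vec{\mathcal G}=-\begin{bmatrix}2\mathsf Kv+Y\mathsf t\,w\\Y\mathsf t\,v\\Yz_1\mathsf Lv\end{bmatrix}. \tag{2.14}
$$

Reversing the orientation of the bundle acts by a constant matrix,

$$
\vec{\mathcal G}(z_2,z_1)=T\cdot\vec{\mathcal G}(z_1,z_2)\,,\qquad T=\begin{bmatrix}1&0&0\\0&-\sigma&0\\0&-\mathsf L&\sigma\end{bmatrix},\qquad T^2=1\,. \tag{2.15}
$$

The functions $v$ and $w$ are integrable across $z_1=z_2$. There we *define* $s$ as a distribution by the second equation in (2.13). In Appendix A, we show that the other identities then hold as distributions too. For $n=1$, this prescription produces the collapsed propagator of [6, 8].

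**Derivation:** Take $z_1\neq z_2$. Integration by parts in (2.6) gives

$$
\partial_Y\langle\phi'\rangle=Yz_1z_2\langle\phi\rangle\,. \tag{2.16}
$$

For $\phi=F$, this and the second equation in (2.10) give (2.12). For $\phi=\Phi$, it says that $b\equiv\langle\Phi'\rangle/(z_1z_2)^2$ satisfies $\partial_Yb=Yu$.

Differentiating the first equation in (2.10) gives $(Z-\sigma)\Phi'=(\mathsf K-\mu-1)\Phi$. We also have $\theta_1Z=z_1/z_2-Z=\sigma\mathsf t/z_2-(Z-\sigma)$. Since $u$ and $b$ are symmetric in $z_1\leftrightarrow z_2$, it follows that

$$
\theta_1u=-\mathsf Ku+z_1\sigma\mathsf t\,b\,,\qquad\theta_2u=-\mathsf Ku-z_2\mathsf t\,b\,. \tag{2.17}
$$

Acting with $-\partial_Y$ gives the first equation in (2.13), together with $\theta_2v=-\mathsf Kv+Yz_2w$.

Dimensional analysis gives $(\theta_1+\theta_2)u=-u-Yv$. Comparing with the sum of the two equations in (2.17), we find $\mathsf t^2b=(2\mathsf K-1)u-Yv$. This eliminates $b$ from

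$$
\theta_1w=\sigma z_1u-\mathsf t\mathsf Ku+\sigma z_1\mathsf t^2b=(\sigma z_1+z_2)\mathsf Ku-Yz_1\sigma v\,.
$$

Because $(\sigma z_1+z_2)\mathsf K=z_1\mathsf L-\mathsf K\mathsf t$, this is the second equation in (2.13).

The vector $\vec{\mathcal G}$ is dimensionless, so $\theta_1+\theta_2$ acts on it as $Y\partial_Y$. The first row of (2.14) is the sum of $\theta_1v$ and $\theta_2v$. The remaining identities follow directly from (2.11). ∎

## 3 Shifting Mass

We first shift one weight inside a bundle. We then perform the time integrals, starting with two vertices and proceeding to arbitrary banana trees. General topologies are treated last.

### 3.1 Single Bundle

A star will denote a quantity in which one internal weight $\nu\equiv\nu_a$ has been shifted by $\pm1$. The difference of the two relations (2.4) is

$$
2\nu ZG_\nu=(\xi+1-\mu)G_{\nu+1}+(\xi+\mu)G_{\nu-1}\,.
$$

Hence $F^\star=(U_0+ZU_1)F$, where

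$$
U_0+ZU_1=\begin{bmatrix}\frac{2\nu Z}{\xi+1-\mu}&-\frac{\xi+\mu}{\xi+1-\mu}\\1&0\end{bmatrix}_a\ \text{(raising)}\,,\qquad U_0+ZU_1=\begin{bmatrix}0&1\\\frac{\mu-\xi}{\xi-1+\mu}&\frac{2(\nu-1)Z}{\xi-1+\mu}\end{bmatrix}_a\ \text{(lowering)}\,. \tag{3.1}
$$

In either case, set $\mathsf D=U_0+\sigma U_1$ and $\mathsf C=U_1(\mathsf K-\mu)$. The integrated bundle then shifts as

$$
\vec{\mathcal G}^\star=\left(\mathsf D+\frac{E_1}{Yz_1}+\frac{E_2}{Yz_2}+\frac{E_0}{Y^2z_1z_2}\right)\cdot\vec{\mathcal G}\,, \tag{3.2}
$$

where $\mathsf D$ acts on each of $v,w,s$, and

$$
E_1=\begin{bmatrix}0&\mathsf C&0\\\mathsf C&0&0\\0&0&0\end{bmatrix},\quad E_2=-\begin{bmatrix}0&\mathsf C\sigma&0\\\sigma\mathsf C&0&0\\\mathsf L^\star\mathsf C&0&0\end{bmatrix},\quad E_0=-\begin{bmatrix}\mathsf C(1+2\mathsf K)&0&0\\0&0&0\\0&0&0\end{bmatrix}. \tag{3.3}
$$

The dependence on $z_1$, $z_2$ and $Y$ is the same as that found in [6] for a single propagator. The loop order affects only the constant matrices.

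**Derivation:** By (2.10), we have $\Phi^\star=(U_0+ZU_1)\Phi=\mathsf D\Phi+U_1\left[\begin{smallmatrix}F\\0\end{smallmatrix}\right]$. Taking the Fourier transform and using (2.12) gives

$$
u^\star=\mathsf Du-\frac{\mathsf Cv}{Yz_1z_2}\,. \tag{3.4}
$$

Applying $-\partial_Y$ and using (2.14) gives the first row of (3.2). Multiplying by $\mathsf t$ gives the second. Multiplying by $z_1\mathsf L^\star$ gives the third, provided that $\mathsf L^\star\mathsf D=\mathsf D\mathsf L$.

To verify this last relation, work in an eigenspace $\sigma=\pm1$. All terms of $\mathsf L$ are unchanged by the shift and commute with $\mathsf D$, except the one belonging to line $a$. That term is

$$
\begin{bmatrix}\sigma\\1\end{bmatrix}\lambda_\sigma\,,\qquad\lambda_\sigma=\begin{bmatrix}\xi-\mu\,,&-\sigma(\xi+\mu)\end{bmatrix}. \tag{3.5}
$$

Both matrices in (3.1) give $\mathsf D\left[\begin{smallmatrix}\sigma\\1\end{smallmatrix}\right]=\sigma\left[\begin{smallmatrix}\sigma\\1\end{smallmatrix}\right]$ and $\lambda_\sigma^\star\mathsf D=\sigma\lambda_\sigma$, which proves the relation. ∎

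### 3.2 Banana Diagram

Now take two vertices with conformally coupled external lines, joined by $n$ lines of arbitrary masses. The master integrals are $V=[v]$, $W=[w]$ and $J=[s]$, where

$$
[f]\equiv\int\frac{dz_1\,dz_2}{z_1^{1+\alpha_1}z_2^{1+\alpha_2}}\,e^{-X_1z_1-X_2z_2}f\,.
$$

With $\Omega_i=(1+\alpha_i+\mathsf K)^{-1}$, the weight-shifting matrix acts as

$$
\begin{aligned}
V^\star&=\mathsf DV-\frac1{Y^2}\,\mathsf C\,\Omega_1\Omega_2\,\Xi\,,\\
W^\star&=\mathsf DW-\frac1Y\,\mathsf C\,\Omega_1(X_1V+Y\sigma W)+\frac1Y\,\sigma\mathsf C\,\Omega_2(X_2V-YW)\,,\\
J^\star&=\mathsf DJ+\frac1Y\,\mathsf L^\star\mathsf C\,\Omega_2(X_2V-YW)\,,
\end{aligned} \tag{3.6}
$$

where

$$
\begin{aligned}
\Xi={}&\Big((1+2\mathsf K)X_1X_2+Y^2\mathsf L+(1+\alpha_1+\alpha_2)Y^2\sigma\Big)V\\
&+Y\Big((\alpha_2-\mathsf K)X_1-\sigma(\alpha_1+\mathsf K)X_2\Big)W+Y(X_1+\sigma X_2)J\,.
\end{aligned} \tag{3.7}
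$$

Only diagonal inverses occur, because $(\mathsf K-\mu)\Omega_i=(1+\alpha_i+\mu+R)^{-1}(\mathsf K-\mu)$.

**Derivation:** We must remove the factors of $1/z_i$ in (3.2). Integration by parts gives $[\theta_if]=[(\alpha_i+X_iz_i)f]$. We apply this to (2.13) and to its image under (2.15). With $\Sigma=[s/z_1]-Y\sigma V$, the result is

$$
\begin{aligned}
[v/z_1]&=-\Omega_1(X_1V+Y\sigma W)\,,&\qquad[w/z_1]&=\Omega_1(\Sigma-X_1W)\,,\\
[v/z_2]&=-\Omega_2(X_2V-YW)\,,&[\sigma w/z_2]&=-\Omega_2(\Sigma+X_2\sigma W)\,.
\end{aligned}
$$

The left column gives $W^\star$ and $J^\star$. Using the first relation at $\alpha_2+1$, we also find

$$
[v/(z_1z_2)]=\Omega_1\Omega_2\left(X_1X_2V-X_1YW+X_2Y\sigma W+Y\Sigma\right).
$$

The combination needed for $V^\star$ is $(1+2\mathsf K)[v/(z_1z_2)]+Y[\sigma w/z_2]-Y[w/z_1]$. It equals

$$
\Omega_1\Omega_2\Big((1+2\mathsf K)X_1X_2V+(\alpha_2-\mathsf K)X_1YW+(\mathsf K-\alpha_1)X_2Y\sigma W-(1+\alpha_1+\alpha_2)Y\Sigma\Big)\,.
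$$

Finally, the last row of (2.14) and the last equation in (2.13) imply

$$
(1+\alpha_1+\alpha_2)[s/z_1]=-(X_1+\sigma X_2)J-\mathsf L(YV-X_2W)\,.
$$

Substituting this turns the bracket into $\Xi$. ∎

### 3.3 Banana Trees

Consider a banana tree with $B$ bundles, each given a fixed orientation. Extending the Kronecker product representation of [6], we define its master integrals by

$$
\vec I_{\boldsymbol\alpha,\boldsymbol\nu}=\int\prod_i\frac{dz_i\,e^{-X_iz_i}}{z_i^{1+\alpha_i}}\ \bigotimes_\ell\begin{bmatrix}g_{\nu_\ell}(k_\ell z_\ell)\\g_{\nu_\ell-1}(k_\ell z_\ell)\end{bmatrix}\otimes\bigotimes_{(ij)}\vec{\mathcal G}_{ij}(z_i,z_j)\,. \tag{3.8}
$$

This vector has $2^N6^B$ entries, where $N$ counts the internal lines and the arbitrary mass external lines. The diagram $\psi$ is recovered by applying (2.12) to every bundle and taking the first entry. We keep all $X_i>0$. The matrices below are polynomial in the $X_i$, so they also apply at $X_i=0$ whenever the integrals have a limit there.

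#### Shifting the vertex parameter

Choose a vertex $r$ as the root, and let $T_r$ be the product of the matrices (2.15) over the bundles that point towards $r$. Working inwards from the leaves, we assign a pair of matrices to each external line $\ell$, to each vertex $i$, and to each bundle joining $i$ to a child $j$:

$$
\begin{aligned}
\mathsf P_\ell&=k_\ell\begin{bmatrix}0&1\\1&0\end{bmatrix},&\qquad\mathsf P_i&=X_i+\sum_{\ell\text{ at }i}\mathsf P_\ell+\sum_{j\text{ child of }i}\mathsf P_{ij}\,,\\
\mathsf Q_\ell&=\xi_\ell\begin{bmatrix}1&0\\0&-1\end{bmatrix},&\mathsf Q_i&=\alpha_i+\sum_{\ell\text{ at }i}\mathsf Q_\ell+\sum_{j\text{ child of }i}\mathsf Q_{ij}\,,
\end{aligned} \tag{3.9}
$$

$$
\mathsf P_{ij}=\begin{bmatrix}0&Y\sigma&0\\Y\sigma&0&0\\Y\mathsf L&-\mathsf L\mathsf P_j&\sigma\mathsf P_j\end{bmatrix},\qquad\mathsf Q_{ij}=\begin{bmatrix}\mathsf K&0&0\\0&\mathsf K&-1\\0&0&\mathsf Q_j\end{bmatrix}. \tag{3.10}
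$$

Here $Y$, $\sigma$, $\mathsf K$ and $\mathsf L$ belong to the bundle $(ij)$. They commute with $\mathsf P_j$ and $\mathsf Q_j$, which act on other Kronecker factors.

Split $1+\mathsf Q_r=\Lambda+\mathsf N$ into its diagonal and off-diagonal parts. Then $\vec I_{\boldsymbol\alpha+\boldsymbol e_r,\boldsymbol\nu}=S_r(\boldsymbol\alpha)\cdot\vec I_{\boldsymbol\alpha,\boldsymbol\nu}$, with

$$
\boxed{\,S_r(\boldsymbol\alpha)=-T_r\sum_{m=0}^{2B}\left(-\Lambda^{-1}\mathsf N\right)^m\Lambda^{-1}\,\mathsf P_r\,T_r\,.} \tag{3.11}
$$

The length of the sum does not depend on the number of loops.

The entries of $\Lambda$ can be read off from the graph. For a given entry of $T_r\vec I$, let $\mathcal C$ be the set of vertices connected to $r$ through bundles in the state $s$, including $r$ itself. Then

$$
\Lambda=1+\sum_{i\in\mathcal C}\alpha_i+\sum_{\ell\text{ at }\mathcal C}(\pm\xi_\ell)+\sum_{\text{bundles leaving }\mathcal C}\kappa\,, \tag{3.12}
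$$

where $\kappa$ is the corresponding diagonal entry of $\mathsf K$, equal to $\mu$ or to $\mu+\sum_a(\pm\xi_a-\mu)$.

**Derivation:** Say that a vector function has *type* $(\mathsf P,\mathsf Q)$ if $z\partial_z\chi=-(\mathsf Q+z\mathsf P)\chi$. Types add under Kronecker products. The function $z^{-\alpha_i}e^{-X_iz}$ has type $(X_i,\alpha_i)$. By the Bessel recurrences, the doublet of an external line has type $(\mathsf P_\ell,\mathsf Q_\ell)$.

Let $\chi_j(z)$ be the product of the factors at vertex $j$ with everything further from the root, integrated over the times of the descendants of $j$. Suppose that it has type $(\mathsf P_j,\mathsf Q_j)$, as is the case at a leaf. Its contribution to the parent vertex is

$$
\begin{bmatrix}\phi^v\\\phi^w\\\phi^s\end{bmatrix}(z)=\int\frac{dz'}{z'}\,\vec{\mathcal G}(z,z')\otimes\chi_j(z')\,.
$$

The first two equations in (2.13) give the first two rows of (3.10). For the last row, we use (2.14), integrate by parts in $z'$, and insert $z's=z(\sigma s-\mathsf Lw)$:

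$$
\begin{aligned}
z\partial_z\phi^s&=-Yz\mathsf L\phi^v-\int\frac{dz'}{z'}\,s\otimes(\mathsf Q_j+z'\mathsf P_j)\chi_j\\
&=-Yz\mathsf L\phi^v-\mathsf Q_j\phi^s-z\mathsf P_j(\sigma\phi^s-\mathsf L\phi^w)\,.
\end{aligned}
$$

The contribution therefore has type $(\mathsf P_{ij},\mathsf Q_{ij})$. By induction, $\chi_r$ has type $(\mathsf P_r,\mathsf Q_r)$.

Now $T_r\vec I=\int\chi_r\,dz/z$, so the identity $\int dz\,\partial_z(\chi_r/z)=0$ reads

$$
(1+\mathsf Q_r)\,T_r\vec I_{\boldsymbol\alpha+\boldsymbol e_r,\boldsymbol\nu}=-\mathsf P_r\,T_r\vec I_{\boldsymbol\alpha,\boldsymbol\nu}\,.
$$

To invert $1+\mathsf Q_r$, assign degrees $(0,1)$, $(0,1)$ and $(1,2)$ to the upper and lower halves of $v$, $w$ and $s$, and add these over bundles. The total degree lies between $0$ and $2B$. By (2.9) and (3.10), each non-zero entry of $\mathsf N$ has a column degree exactly one higher than its row degree. Hence $(\Lambda^{-1}\mathsf N)^{2B+1}=0$, and the geometric series terminates as in (3.11). Taking the diagonal of (3.9) and (3.10) gives (3.12). ∎

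#### Internal and external shifts

Multiplying the integrand of (3.8) by $1/z_i$ is implemented by $S_i$. Equation (3.2) therefore shows that a line in the bundle oriented from $i$ to $j$ is raised or lowered by

$$
\boxed{\,M^{\rm int}=\mathsf D+\frac{1}{Y}\Big(E_1\,S_i(\boldsymbol\alpha)+E_2\,S_j(\boldsymbol\alpha)\Big)+\frac{1}{Y^2}\,E_0\,S_j(\boldsymbol\alpha+\boldsymbol e_i)\,S_i(\boldsymbol\alpha)\,.} \tag{3.13}
$$

For an external line $\ell$ at vertex $i$, the recurrence $g_{\nu+1}=g_{\nu-1}+2\nu g_\nu/(kz)$ gives

$$
\begin{aligned}
M^{\rm ext}_{\rm raise}&=\begin{bmatrix}0&1\\1&0\end{bmatrix}_\ell+\frac{2\nu_\ell}{k_\ell}\begin{bmatrix}1&0\\0&0\end{bmatrix}_\ell S_i(\boldsymbol\alpha)\,,\\
M^{\rm ext}_{\rm lower}&=\begin{bmatrix}0&1\\1&0\end{bmatrix}_\ell-\frac{2(\nu_\ell-1)}{k_\ell}\begin{bmatrix}0&0\\0&1\end{bmatrix}_\ell S_i(\boldsymbol\alpha)\,.
\end{aligned} \tag{3.14}
$$

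All of these matrices leave $\boldsymbol\alpha$ and $d$ unchanged. Their only kinematic denominator is the energy of the shifted line or bundle. Their poles in the parameters can occur only at $\xi_a=\pm(\mu-1)$ and at zeros of (3.12), evaluated at $\boldsymbol\alpha$ or $\boldsymbol\alpha+\boldsymbol e_i$.

#### Differential equations

The identity $\int dz\,\partial_z\chi_r=0$ gives

$$
\partial_{X_r}\vec I_{\boldsymbol\alpha,\boldsymbol\nu}=-\vec I_{\boldsymbol\alpha-\boldsymbol e_r,\boldsymbol\nu}=T_r\,\mathsf P_r^{-1}\mathsf Q_r\,T_r\cdot\vec I_{\boldsymbol\alpha,\boldsymbol\nu}\,. \tag{3.15}
$$

By (2.14) and the Bessel recurrences, $Y\partial_Y$ and $k_\ell\partial_{k_\ell}$ act on the integrand through matrices of first degree in the $z_i$. Equation (3.15) removes these factors of $z_i$, so the integrals (3.8) satisfy a closed system $\mathrm d\vec I=A\cdot\vec I$.

Since $\mathsf P_{ij}$ is block triangular, the eigenvalues of $\mathsf P_r$ are signed sums of the energies entering a connected set of vertices. The poles of $A$ in the kinematics thus lie on these hyperplanes and at $Y=0$ or $k_\ell=0$, at every loop order.

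### 3.4 General Diagram

Let $\psi$ now be any connected diagram (2.5) with at least one external line. Let $\mathbb K$ be the field of rational functions of $d$, $\boldsymbol\alpha$, $\boldsymbol\nu$ and the kinematic variables $X_i$, $k_\ell$, $\mathbf p_i\cdot\mathbf p_j$.

> *The functions $\psi_{\boldsymbol\alpha+\boldsymbol m,\boldsymbol\nu+\boldsymbol m'}$, for all integer vectors $\boldsymbol m$ and $\boldsymbol m'$, span a finite-dimensional vector space over $\mathbb K$. There is therefore a finite vector $\vec I$ of such functions, with first entry $\psi$, which satisfies (1.1) for every internal and external line. Each matrix $M$ has entries in $\mathbb K$ and is invertible.*

We use the following consequence of Bernstein's theory of holonomic modules [23], [24, Chapter 1]. Let $\mathbb F$ be a field of characteristic zero, let $f\in\mathbb F[y_1,\dots,y_q]$ be non-zero, and set $\mathcal O=\mathbb F[y,1/f]$. If $\sum_ka_k\,dy_k$ is a closed form with $a_k\in\mathcal O$, then

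$$
\dim_{\mathbb F}\Big(\mathcal O\Big/\sum_k(\partial_k+a_k)\,\mathcal O\Big)<\infty\,. \tag{3.16}
$$

This counts integrands modulo total derivatives. In our integrals, total derivatives can leave boundary terms, such as collapsed propagators. We deal with these through an auxiliary regulator.

**Derivation:**

*Parametric form.* Insert (2.2) and (2.3) into (2.5). The spatial integrals become Gaussian. Their quadratic form $\mathcal A$ is the graph Laplacian with weight $\tau_a/(2z_iz_j)$ on line $a$, with the first row and column removed. We obtain $\psi=\mathcal N\int dy\,\Upsilon$, where $\mathcal N$ is independent of $y=(z_i,\omega_\ell,\tau_a,c_a)$ and

$$
\begin{aligned}
\Upsilon&=\frac{e^{-\mathcal F}}{(\det\mathcal A)^{d/2}}\prod_iz_i^{\beta_i-\alpha_i}\prod_\ell\omega_\ell^{\nu_\ell-1}\prod_a\tau_a^{\nu_a+d/2-1}(1-c_a^2)^{\xi_a}\,,\\
\mathcal F&=\frac14\sum_{i,j\neq1}(\mathcal A^{-1})_{ij}\,\mathbf p_i\cdot\mathbf p_j+\sum_iX_iz_i+\sum_\ell\frac{k_\ell z_\ell}{2}\Big(\omega_\ell+\frac1{\omega_\ell}\Big)+\sum_a\tau_a\Big(\frac{z_i^2+z_j^2}{2z_iz_j}-c_a\Big).
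\end{aligned} \tag{3.17}
$$

The exponents $\beta_i$ depend only on the graph and, linearly, on $d$. Raising $\alpha_i$, $\nu_\ell$ or $\nu_a$ by one multiplies $\mathcal N\Upsilon$ by $1/z_i$, $\omega_\ell$ or $\tau_a(1-c_a^2)/(2\nu_a+1)$, respectively.

On the integration domain $\mathcal F\geq0$. The matrix-tree theorem gives, for any spanning tree $\mathcal T$,

$$
\det\mathcal A\geq\prod_{a\in\mathcal T}\frac{\tau_a}{2z_iz_j}\,. \tag{3.18}
$$

*Regulator.* Define $\Upsilon_\gamma=\varrho^{-\gamma}\Upsilon$, where

$$
\varrho=\prod_{y\in\{z_i,\omega_\ell,\tau_a\}}\Big(y+\frac1y\Big)\prod_a\frac1{1-c_a^2}\ \geq1\,.
$$

Take $\mathbb F=\mathbb K(\gamma)$. Let $f$ be the product of the numerator of $\det\mathcal A$, the factors $1-c_a^2$, and the factors $y(1+y^2)$ for $y\in\{z_i,\omega_\ell,\tau_a\}$. Then $a_k=\partial_k\log\Upsilon_\gamma$ lies in $\mathcal O$. Denote the dimension (3.16) by $h$.

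By (3.18) and $\mathcal F\geq0$, both $\Upsilon$ and any given element of $\mathcal O$ are bounded on the domain by a constant times a power of $\varrho$. For $o\in\mathcal O$ and sufficiently large $\mathrm{Re}\,\gamma$, the product $o\Upsilon_\gamma$ therefore vanishes to high order on the whole boundary, including infinity. Thus $\int dy\,\partial_k(o\Upsilon_\gamma)=0$.

*Removing the regulator.* Take any $h+1$ shifted diagrams, and write them as $\psi_m=\mathcal N\int dy\,o_m\Upsilon$ with $o_m\in\mathcal O$. By (3.16), some non-trivial combination $\sum_mb_m(\gamma)\,o_m\Upsilon_\gamma$ is a sum of total derivatives. After rescaling, we may assume that the $b_m$ lie in $\mathbb K[\gamma]$ and do not all vanish at $\gamma=0$. For large $\mathrm{Re}\,\gamma$, we then have

$$
\sum_mb_m(\gamma)\int dy\,o_m\,\varrho^{-\gamma}\,\Upsilon=0\,. \tag{3.19}
$$

By Appendix A, the $\psi_m$ converge absolutely on a common connected open set of parameters. There the integrals in (3.19) are holomorphic for $\mathrm{Re}\,\gamma>0$ and continuous as $\gamma\to0^+$, because $|\varrho^{-\gamma}|\leq1$. It follows that $\sum_mb_m(0)\psi_m=0$, so the span has dimension at most $h$.

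*Constructing $M$.* Choose a basis $\vec I$ among the shifted diagrams, starting with $\psi$. The entries of $\vec I_{\nu+1}$ lie in the span, which defines $M$. The entries of $\vec I_{\nu-1}$ do too, and shifting that relation by one gives $M^{-1}$. ∎

## 4 Conformally Coupled Seeds

### 4.1 Tree-Level Exchange

We first compare with [6]. For $n=1$, we project a doubled vector $x$, with upper and lower halves $x_1$ and $x_2$, onto $\hat x_\pm=\frac12\lambda_\pm(x_1\pm x_2)$. Starred vectors are projected with $\lambda_\pm^\star$. For a raising shift, our matrices act on $(\hat x_+,\hat x_-)$ as

$$
\sigma,\ \mathsf D\to\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\mathsf K\to\xi\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\mathsf C\to\nu\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad\mathsf L\to0\,. \tag{4.1}
$$

The dimension $d$ drops out, as it must at tree level. The last equation in (2.13) now forces $\hat s_-=0$ and $\hat s_+\propto\delta(z_1-z_2)$. Five integrals remain. They are $\psi^{ab}=b\hat W_{-ab}-\hat V_{-ab}$, with $a,b=\pm$, and the collapsed integral $J_{\rm tree}=-\hat J_+$.

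Setting $\xi=0$ and $\alpha_1=\alpha_2=\alpha$ in (3.6) gives

$$
\sum_{a,b}\psi^{ab}_{3/2}=-\frac{\sum_{a,b}(X_1-a\alpha Y)(X_2-b\alpha Y)\,\psi^{ab}_{1/2}+2Y(X_1+X_2)J_{\rm tree}}{Y^2(1+\alpha)^2}\,. \tag{4.2}
$$

This is the massless exchange of [6, §4.3], with the disconnected part carried by $\psi^{++}$.

### 4.2 Massless Lines in Loops

At $\nu=1/2$, both entries of the doublet in (2.7) are elementary:

$$
G_{\pm1/2}=\frac{\Gamma(\mu)}{2(2\pi)^{\mu+1}}\Big((Z-1)^{-\mu}\mp(Z+1)^{-\mu}\Big)\,. \tag{4.3}
$$

The $2^n$ entries of $F$ are then combinations of the $n+1$ functions $(Z-1)^{-m\mu}(Z+1)^{-(n-m)\mu}$, with $0\leq m\leq n$. Each obeys the equations of Section 2.2 with the numbers $R=-n\mu$ and $\tilde R=(n-2m)\mu$. For external lines, we have $g_{1/2}=g_{-1/2}=e^{-kz}$.

For generic $d$ and $\boldsymbol\alpha$, iterating (3.13) and (3.14) therefore reduces every half-integer assignment of weights on a banana tree to the same $\prod_{(ij)}6(n_{ij}+1)$ seeds, where $n_{ij}$ is the number of lines in the bundle $(ij)$.

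In $d=3-2\epsilon$, the massless weight is $3/2$ as $\epsilon\to0$. The raising matrix (3.1) at $\nu=1/2$ contains $1/(1-\mu)=1/\epsilon$. This pole generates the logarithm in the massless propagator from the powers in (4.3), which are rational at $d=3$. Each such internal shift can thus require one more order in the $\epsilon$-expansion of the seeds.

### 4.3 Ultraviolet Pole of the Bubble

The seeds also provide a check at one loop. By (2.12) and (3.4), the upper half of $(\mathsf K-\mu)\Omega_1\Omega_2\Xi$ equals $Y^2[\partial_Y\langle F\rangle/(z_1z_2)]$. In $d=3$, the ultraviolet divergence of a bubble is a contact term independent of $Y$. The poles of $V$, $W$ and $J$ must therefore cancel in this combination.

Take the most singular seed, $F=(Z-1)^{-2\mu}$. Only the sum of the two halves of each doubled vector contributes. On it, $\sigma=1$, $\mathsf K=-\mu$ and $\mathsf L=-2\mu$. A direct Fourier transform gives

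$$
u\propto\Gamma(-\mu)\,(z_1z_2)^\mu\int d\omega\,e^{i\omega(z_1-z_2)}(Y^2+\omega^2)^\mu\,.
$$

Its residue at $\mu=1$ is proportional to $z_1z_2\left(Y^2\delta(z_1-z_2)-\delta''(z_1-z_2)\right)$. Write $X_T=X_1+X_2$ and $\alpha_T=\alpha_1+\alpha_2$. Up to a common factor, the residues of the master integrals are

$$
V=Y\,,\quad W=\frac{\alpha_1X_T}{\alpha_T}-X_1\,,\quad J=(1-\alpha_T)\frac{Y^2-X_1^2}{X_T}+(1-\alpha_1)\Big(2X_1-\frac{\alpha_1X_T}{\alpha_T}\Big)\,. \tag{4.4}
$$

Substituting these into (3.7), with $\sigma=1$, $\mathsf K=-1$ and $\mathsf L=-2$, gives $\Xi=0$, as required.

### 4.4 Massless External Lines

For the cosmological collider, one needs massless external lines attached to a loop of arbitrary mass. Since $g_{3/2}=\left(1+\frac{1}{kz}\right)e^{-kz}$, making two lines at vertex 1 massless, with $X_1=k_1+k_2$, amounts to

$$
\vec I\ \longrightarrow\ \left(1+\frac{\big(X_1+S_1(\boldsymbol\alpha+\boldsymbol e_1)\big)\,S_1(\boldsymbol\alpha)}{k_1k_2}\right)\cdot\vec I\,. \tag{4.5}
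$$

This matrix acts on the $6\cdot2^n$ integrals of Section 3.2 without enlarging the basis. For generic $\boldsymbol\alpha$, it is regular at $d=3$.

## 5 Conclusions

We have shown that weight-shifting remains a finite matrix operation after loop integration, for every scalar diagram. For banana trees the matrices are explicit. The reason is that an integrated bundle obeys first-order equations and shift relations of the same form as a single propagator. Our integrals are Euclidean AdS Witten diagrams, so the results apply there directly. They also apply term by term to in-in correlators, which are linear combinations of such diagrams [25].

Some questions remain. The basis (3.8) is not minimal, as the projection in Section 4.1 shows, and a better choice might remove the pole in $\epsilon$ of Section 4.2. For loops through three or more vertices we have only proved existence. Elliptic integrals appear already in the conformally coupled triangle [26], so closed formulae there will probably require new ingredients. Finally, Section 2.2 relies mainly on the form of the differential equation for $F$, which suggests an extension to loops of spinning fields.

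## A Convergence and Contact Terms

**Convergence.** In bounding absolute values, we may take all parameters real. For $\nu>0$, $0\leq\delta<1/2$ and $Z\geq1$,

$$
\int_{-1}^1dc\int_0^\infty\frac{d\tau}{\tau}\,\tau^{\nu+\delta}(1-c^2)^{\nu-1/2}e^{-\tau(Z-c)}\leq\text{const}\times Z^{-\nu}\,. \tag{A.1}
$$

Indeed, the integral over $c$ is at most a constant times $(1+\tau)^{-\nu-1/2}e^{-\tau(Z-1)}$. The remaining integral is finite at $Z=1$ because $\delta<1/2$, and is $O(Z^{-\nu-\delta})$ at large $Z$.

Now take $0<d<1$. In (3.17), drop the first term of $\mathcal F$ and use (3.18). Each internal line then gives an integral (A.1), with $\delta\in\{0,d/2\}$ and $Z=(z_i^2+z_j^2)/(2z_iz_j)$. It is therefore bounded by a constant times $(z_</z_>)^{\nu_a}$.

The other factors are bounded by sums of powers of the $z_i$, with exponents independent of the $\nu_a$, times at least one decaying exponential. The integral over the overall scale of the $z_i$ converges when the $\alpha_i$ are sufficiently negative. Since the graph is connected, the integrals over ratios then converge for sufficiently large $\nu_a$.

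Any finite set of shifted diagrams thus converges absolutely on a common open set. By Hölder's inequality, the region of absolute convergence is convex, and hence connected.

**Coincident times.** By (A.1), $F$ is bounded and decays at large $Z$ as a power that we can make as high as we wish. The components of $\Phi$ with $\sigma=\pm1$ are proportional to $F/(Z\mp1)$. It follows from (2.6) that the $\sigma=+1$ component of $u$ is $O(|z_1-z_2|^{d-2})$, while the $\sigma=-1$ component is continuous. Thus $w$ is locally integrable and $\mathsf t\,w$ is continuous. The $Y$-derivatives of the kernel in (2.6) are $O(x^2)$ at small $x$, so $v$ and $\partial_Yv$ are continuous as well.

By (2.13) at $z_1\neq z_2$, the continuous functions $v$ and $\mathsf t\,w$ have locally integrable derivatives. Differentiating them therefore produces no contact terms, which establishes the first equation in (2.13) across $z_1=z_2$.

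The only term in $s=\theta_1w+\mathsf Kw+Yz_1\sigma v$ that need not be locally integrable is $\theta_1w$. It enters the remaining identities as follows.

- In the last equation of (2.13), it appears as $\mathsf t\,\theta_1w=\theta_1(\mathsf t\,w)-\sigma z_1w$.
- In (2.14), it appears as $\theta_1\partial_Yw=-\theta_1(\mathsf t\,v)$.
- In (2.15), it appears as $(\theta_1+\theta_2)w=-Y\mathsf t\,v$.
- In (3.2), it appears as $\theta_1(w^\star-\mathsf Dw)$, and $w^\star-\mathsf Dw$ is a smooth matrix times $v$.

Each of these expressions is a locally integrable function. The identities hold for $z_1\neq z_2$, and so they hold as distributions.

**Boundary terms.** On a banana tree, the ratios $z_j/z_i$ along the bundles are independent integration variables, and each bundle is singular only in its own ratio. The product in (3.8) is therefore well defined.

The kernel in (2.6) and its derivatives grow at most as powers. Away from $z_1=z_2$, it follows that $v$ and $w$ are bounded by a fixed power of $1+Y\sqrt{z_1z_2}$ times an arbitrarily high power of $z_</z_>$.

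Suppose that $\chi_j$ and $z\partial_z\chi_j$ are bounded. Then $\phi^v$ and $\phi^w$ are bounded by a power of $1+z$. The same holds for $\phi^s$, as one sees by writing $\theta_1w=-\theta_2w-Y\mathsf t\,v$ and moving $\theta_2$ onto $\chi_j$. For $X_i>0$ and sufficiently negative $\alpha_i$, the function $\chi_i$ then vanishes as a high power at $z=0$ and exponentially at infinity. By its differential equation, so does $z\partial_z\chi_i$. Induction from the leaves shows that the integrals (3.8) exist for any choice of root, and that the integrations by parts in Sections 3.2 and 3.3 have no boundary terms.

## References

[1] D. Karateev, P. Kravchuk and D. Simmons-Duffin, "Weight Shifting Operators and Conformal Blocks," arXiv:1706.07813.

[2] M. S. Costa and T. Hansen, "AdS Weight Shifting Operators," arXiv:1805.01492.

[3] N. Arkani-Hamed, D. Baumann, H. Lee and G. L. Pimentel, "The Cosmological Bootstrap: Inflationary Correlators from Symmetries and Singularities," arXiv:1811.00024.

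[4] D. Baumann, C. Duaso Pueyo, A. Joyce, H. Lee and G. L. Pimentel, "The Cosmological Bootstrap: Weight-Shifting Operators and Scalar Seeds," arXiv:1910.14051.

[5] P. Benincasa, "Cosmological Polytopes and the Wavefunction of the Universe for Light States," arXiv:1909.02517.

[6] C. de Korte, H. Goodhew, K. Salehi Vaziri and N. Weiss, "Cosmological Weight-Shifting Matrices," arXiv:2605.30475.

[7] N. Arkani-Hamed, D. Baumann, A. Hillman, A. Joyce, H. Lee and G. L. Pimentel, "Differential Equations for Cosmological Correlators," arXiv:2312.05303.

[8] D. Baumann, A. Joyce, H. Lee and K. Salehi Vaziri, "Differential Equations for Massive Correlators," arXiv:2604.08658.

[9] M. Alaverdian, A. Herderschee, R. Roiban and F. Teng, "Difference Equations and Integral Families for Witten Diagrams," arXiv:2406.04186.

[10] B. A. Bassett, S. Cacciatori and U. Moschella, "Finite Spectral Recurrences for Loop Integrals in de Sitter and Anti-de Sitter Space," arXiv:2610.28183.

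[11] B. A. Bassett, S. L. Cacciatori and U. Moschella, "Spectral Recurrences and Maximal Analyticity: Cosmological Correlators at One and Two Loops," arXiv:2611.22687.

[12] J. Chen, B. Feng, Z. Qin and Y.-X. Tao, "Loop Integrals in de Sitter Spacetime: The Parity-Split IBP System and dlog-Form Differential Equations," arXiv:2604.14549.

[13] J. Chen, B. Feng and Y. Su, "Canonical Differential Equations for the Massless Bubble Cosmological Correlator Family," arXiv:2611.39591.

[14] T. Westerdijk and C. Yang, "Bananas are Unparticles: Differential Equations and Cosmological Bootstrap," arXiv:2503.08775.

[15] T. Westerdijk and C. Yang, "Kinematic Flow for Banana Loops and Unparticles," arXiv:2604.22918.

[16] D. Diakonov and A. Morozov, Phys. Lett. B 858 (2024) 139079, arXiv:2408.15724.

[17] M. Dettweiler and S. Reiter, "Middle Convolution of Fuchsian Systems and the Construction of Rigid Differential Systems," J. Algebra 318 (2007) 1.

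[18] J. Chen and B. Feng, "Towards Systematic Evaluation of de Sitter Correlators via Generalized Integration-By-Parts Relations," arXiv:2401.00129.

[19] J. Chen, Y.-X. Tao, X. Wang and D. Zhang, "MadStree: Automated Evaluation of Tree-Level de Sitter Correlators," arXiv:2610.28526.

[20] A. V. Smirnov and A. V. Petukhov, "The Number of Master Integrals is Finite," arXiv:1004.4199.

[21] T. Bitoun, C. Bogner, R. P. Klausen and E. Panzer, "Feynman Integral Relations from Parametric Annihilators," arXiv:1712.09215.

[22] M. Borinsky, A. Herderschee and Q. Lu, "On the Numerical Integration of One-Loop Cosmological Collider Signals," arXiv:2609.10673.

[23] I. N. Bernstein, "The Analytic Continuation of Generalized Functions with Respect to a Parameter," Funct. Anal. Appl. 6 (1972) 273.

[24] J.-E. Björk, *Rings of Differential Operators*, North-Holland, 1979.

[25] C. Sleight and M. Taronna, "From dS to AdS and Back," arXiv:2109.02725.

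[26] P. Benincasa, G. Brunello, M. K. Mandal, P. Mastrolia and F. Vazão, "On One-Loop Corrections to the Bunch–Davies Wavefunction of the Universe," arXiv:2408.16386.
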